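\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bP{\mathbb P}
\newcommand\bG{\mathbb G}
\newcommand\bL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\m{\mathfrak m}
\newcommand\RG{\mathbf R\Gamma}
\newcommand\red{\mathrm{red}}
\newcommand\tT{\tilde T}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ext{Ext}
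\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Fin{Fin}
\DeclareMathOperator\Pol{Pol}

\begin{document}

\title{Derived moduli of polarised higher stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that polarised proper derived $n$-stacks with finite homotopy groups and bounded Tor-amplitude are parametrised by a derived Artin stack. This holds for every $n$ and over every simplicial ring, with no flatness or tameness assumption. The stacks may also carry a morphism to a fixed higher stack with affine fundamental groups and quasi-unipotent higher homotopy groups. The main step extends Grothendieck's algebraisation theorem from projective schemes to higher derived stacks.
\end{abstract}

\maketitle

\section*{Introduction}

A derived moduli functor is usually much easier to write down than to represent. For moduli of stacks over a fixed stack $Y$, the general result is Pridham's \cite[Theorem 3.32]{P1}. It starts from an open class of flat Artin stacks over a flat $Y$, the base being a derived G-ring with a dualising module. The associated derived functor is shown to be geometric under six hypotheses. Five of these concern descent, filtered colimits and finiteness of $\Ext$-groups. The remaining one requires formal families to be uniquely algebraisable. The objects may be $n$-stacks for any $n$, but the theorem gives no means of checking that hypothesis.

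For polarised schemes, algebraisability is Grothendieck's theorem, and derived moduli are treated in \cite[Example 3.39]{P1} and \cite[\S 19.4]{SAG}. For flat $1$-stacks, algebraic moduli were constructed by Abramovich and Hassett \cite{AH} in the cyclotomic case, and by Bragg, Olsson and Webb \cite{BOW} for tame stacks carrying a faithful vector bundle with ample determinant. Both constructions use embeddings in quotient stacks, which do not exist once some $\pi_i$ with $i\ge2$ is non-trivial. For a fixed source, mapping stacks to $1$-stacks are studied in \cite{HR,HLP}. Certain higher targets are treated in \cite{Si,BO}, and \cite{Si} conjectures much more.

Here we remove all six hypotheses for polarised proper stacks of any level, along with the assumptions on flatness and on the base. Call a morphism \emph{$\pi$-finite} if it is proper, as are its iterated diagonals, and its geometric fibres have finite $\pi_i$ for all $i\ge 0$. A \emph{polarisation} of $X$ is a line bundle, a positive power of which defines a $\pi$-finite morphism from $X_\red$ to a projective space. Our main result is Theorem \ref{main}:

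\begin{theorem*}
Let $R$ be any simplicial ring, and $Y$ a quasi-separated derived Artin $m$-stack, locally almost of finite presentation over $R$. Assume that at each geometric point of $Y$, the group $\pi_1$ is affine and the groups $\pi_i$, $i\ge2$, have unipotent reduced identity component.

Then for all $n,d\ge0$, polarised derived $n$-stacks of Tor-amplitude $\le d$ with a morphism to $Y$ are parametrised by a derived Artin $(d+\max(n+1,m))$-stack, locally almost of finite presentation over $R$.
\end{theorem*}

For $d=0$ this gives the conclusion of \cite[Theorem 3.32]{P1} for these objects unconditionally. It also identifies the functor on all simplicial rings, a point left open in \cite[Remark 3.33]{P1}. For $d>0$ the objects can be derived even over a field, so lie outside the scope of that theorem. We know of no earlier result of this generality for $n\ge2$ or for $d>0$, even when $Y=\Spec R$. Examples \ref{ex1} and \ref{ex2} show that the polarisation, the finiteness of the homotopy groups and the conditions on $Y$ cannot be omitted. We make no claim about boundedness of the moduli stack.

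The proof of algebraisation runs as follows. A norm argument gives any formal polarised stack a $\pi$-finite morphism to $\bP^N$. This morphism is seldom flat, but it has finite Tor-amplitude, so it is classified by a formal map from $\bP^N$ to the moduli of \emph{zero-dimensional derived} stacks. We show that the latter form an Artin stack satisfying the conditions imposed on $Y$, and that formal maps to such stacks are algebraisable. Thus even the flat underived case passes through moduli of derived objects. Bounding Tor-amplitude to obtain geometric stacks follows To\"en and Vaqui\'e \cite{TV}.

Section \ref{back} recalls the representability criterion and verifies its formal conditions. Section \ref{maps} proves the auxiliary result on formal maps. Section \ref{fin} treats $\pi$-finite stacks, and Section \ref{pol} contains the main theorem and the examples.

\tableofcontents

\section{Background}\label{back}

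Except in Section \ref{maps}, rings are simplicial, and limits and tensor products are derived. An \emph{Artin $n$-stack} is a derived geometric stack $X$ whose restriction $\pi^0X$ to discrete rings is $n$-truncated. It is \emph{quasi-separated} if its diagonal is strongly quasi-compact. We write \emph{lafp} for locally almost of finite presentation, and \emph{afp} for lafp and strongly quasi-compact. We say that $X$ has \emph{Tor-amplitude $\le d$} over $A$ if $\cO_X\otimes_AM$ is $d$-truncated for all discrete $M$. Shifts satisfy $\pi_1(M[1])=\pi_0M$.

\subsection{Representability}

We use Lurie's theorem \cite{Lu} in the form of \cite[Proposition 1.33 and Corollary 1.36]{P2}. A functor $F$ is \emph{homogeneous} if it preserves fibre products along square-zero extensions, and \emph{nilcomplete} if it preserves limits of Postnikov towers. Its tangent cohomology at $x$ is written $\mathrm D^i_x(F,-)$.

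\begin{theorem}\label{crit}
Let $R$ be afp over $\Z$ or over a field. A functor $F$ from $R$-algebras to spaces is an lafp Artin $N$-stack if and only if the following hold.
\begin{enumerate}
\item[(a)] $\pi^0F$ is an $N$-truncated \'etale sheaf preserving filtered colimits.
\item[(b)] $F$ is homogeneous and nilcomplete.
\item[(c)] For $A$ discrete and finitely generated and $x\in F(A)$, the functors $\mathrm D^i_x(F,-)$ on discrete modules commute with filtered colimits and \'etale base change, and the modules $\mathrm D^i_x(F,A)$ are finite.
\item[(d)] $F(A)\simeq\varprojlim F(A/\m^r)$ for all discrete complete local Noetherian $A$.
\end{enumerate}
Conditions (a)--(c) imply that $F$ has an almost perfect cotangent complex.
\end{theorem}

The next lemma uses Schlessinger's construction of hulls, much as Lurie's proof does.

\begin{lemma}\label{resfield}
If $R$ is afp over $\Z$ and (a)--(c) hold, then it suffices to check (d) when the residue field is finitely generated.
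\end{lemma}
\begin{proof}
Take any $A$ and $\xi\in\varprojlim F(A/\m^r)$. Then $\xi_1$ is defined over a finitely generated subfield $B_1=k$ of $A/\m$. Suppose given $\Spec B_r\to F$, with $B_r$ Artinian local with residue field $k$. The space $V_r=H_1(\bL_{B_r/F}\otimes k)$ is finite-dimensional, and square-zero extensions of $\Spec B_r$ over $F$ by a $k$-vector space $J$ are classified by linear maps $V_r\to J$. Let $B_{r+1}$ be the universal extension. Applying universality to $B_r\times_{A/\m^r}A/\m^{r+1}$ gives compatible maps $B_r\to A/\m^r$ inducing $\xi$.

The map $V_r\to H_1(\bL_{B_r/B_{r+1}}\otimes k)$ is an isomorphism, so $H_0(\bL_{B_{r+1}/F}\otimes k)\to H_0(\bL_{B_r/F}\otimes k)$ is injective. It follows that $V_1$ surjects onto the cotangent space $H_1(\bL_{k/B_r})$ of every $B_r$. Hence $B=\varprojlim B_r$ is complete local Noetherian, and the limit topology is the adic one. By hypothesis the formal point of $F$ over $B$ is algebraisable, so $\xi$ is too.

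This gives surjectivity on $\pi_0$ in (d). The functor of paths between two points of $F(A)$ is defined over a finitely generated ring and satisfies the same hypotheses. Surjectivity for all iterated path functors gives (d).
\end{proof}

\subsection{The stack of stacks}

\begin{definition}
For $Y$ an Artin stack over $R$, let $\St^{n,d}_Y(A)$ be the $\infty$-groupoid of afp Artin $n$-stacks $X$ over $A$ of Tor-amplitude $\le d$, equipped with an $R$-morphism $X\to Y$.
\end{definition}

\begin{proposition}\label{st}
The functor $\St^{n,d}_Y$ satisfies (b). If $R$ is as in Theorem \ref{crit} and $Y$ is an afp $m$-stack, then it satisfies (a) with $N=d+\max(n+1,m)$. It then also satisfies (c), except possibly for finiteness, with
\[
\mathrm D^i_X(\St^{n,d}_Y,M)=\Ext^{i+1}_X(\bL_{X/Y_A},\cO_X\otimes_AM).
\]
\end{proposition}
\begin{proof}
Write $A$ either as $A_1\times_{A_0}A_2$ with $A_1\to A_0$ square-zero, or as the limit of its Postnikov tower. Connective modules, and hence affine schemes, satisfy descent for these diagrams. Morphisms of stacks do so because Artin stacks are homogeneous and nilcomplete. Given a compatible system of stacks, choose a smooth affine atlas over $A_2$ (resp.\ $\pi_0A$), and extend it to the system by base change and by lifting along square-zero extensions. By induction on geometricity, the \v Cech nerves glue to a smooth groupoid, whose quotient is the required stack. Our finiteness conditions can be tested over $A_2$ (resp.\ $\pi_0A$). This proves (b).

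\'Etale descent is clear. The bound on $N$ holds because an $m$-stack has $(m+d)$-truncated values on $d$-truncated rings. For the same reason, spaces of morphisms over discrete rings are finite limits of values on affine charts, so commute with filtered colimits $A=\varinjlim A_i$. Groupoids in these uniformly truncated categories are determined by finite diagrams. Induction on geometricity therefore reduces descent of objects to the case $X=\Spec C$, and we may take the $A_i$ Noetherian.

Choose a finitely presented $A_i$-algebra $C'$ with $\tau_{\le d}(C'\otimes A)\simeq C$. Represent it by a connective complex $E$ of finite free modules over a polynomial $A_i$-algebra. The cokernel of $E_{d+1}\to E_d$ becomes flat over $A$, hence over some $A_j$ by \cite[IV, 11.2.6]{EGA}. Then $\tau_{\le d}(C'\otimes A_j)$ has Tor-amplitude $\le d$ and descends $C$.

The formula for $\mathrm D^i$ is the deformation theory of \cite{P3}, used in the proof of \cite[Theorem 3.32]{P1}; it does not involve flatness. It commutes with filtered colimits and flat base change because $\bL_{X/Y_A}$ is almost perfect, $\cO_X\otimes M$ is $d$-truncated and $X$ is strongly quasi-compact.
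\end{proof}

\subsection{Homotopy groups}

We need two theorems of To\"en. By \cite[Th\'eor\`eme 2.1]{T1}, Artin stacks satisfy fppf descent, and the fppf quotient of a flat lafp groupoid of Artin stacks is an Artin stack.

By \cite[\S\S2.2--2.3]{T2}, a non-empty reduced afp stack over a discrete Noetherian ring has a non-empty open substack which is a \emph{total gerbe}. This means that it is flat over its fppf sheaf $\pi_0$, which is an algebraic space, and that its fppf homotopy sheaves are flat group spaces of finite type. In particular, homotopy sheaves at geometric points are group schemes of finite type. Since $K(H,i)$ is smooth for $H$ flat of finite presentation and $i\geq1$, a total gerbe is smooth over its $\pi_0$.

\begin{definition}
A group scheme $G$ of finite type over an algebraically closed field is \emph{quasi-unipotent} if $G^0_\red$ is unipotent. A quasi-separated lafp Artin stack is \emph{admissible} if at each geometric point $\pi_1$ is affine and $\pi_i$ is quasi-unipotent for $i\ge2$. It is \emph{strongly admissible} if $\pi_1$ is also quasi-unipotent.
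\end{definition}

Admissible stacks slightly generalise the special stacks of \cite{T2}. By the long exact sequence of homotopy groups, both classes are closed under finite limits. Likewise, a quasi-separated lafp stack lies in either class if it maps to a member of that class with geometric fibres in the class.

\section{Formal morphisms to higher stacks}\label{maps}

Everything in this section is underived. For $Z\to P$ and a $P$-scheme $T$, write $Z(T)$ for the space of sections over $T$.

\begin{theorem}\label{gaga}
Let $A$ be a complete local Noetherian ring with finitely generated residue field, $P$ a proper $A$-scheme, and $Z$ an admissible stack over $P$. Then $Z(P)\simeq\varprojlim Z(P/\m^r)$.
\end{theorem}

For $1$-stacks this follows from the Tannaka duality of Hall and Rydh \cite{HR}. We borrow their plan of gluing an open stratum to the thickenings of its complement. The sheaves $Z_N$ below are a non-abelian form of the compactly supported cohomology in \cite{BO}.

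\subsection{Completed hypercovers}

Complete along one generator of $\m$ at a time, starting with the residue characteristic $p$ if it is positive. This lets us replace $\m$ by a principal ideal $(a)$, where either $\Q\subset A$, or $p$ is nilpotent in $A$, or $a=p$. Iterated path stacks of $Z$ are admissible, so it suffices to prove surjectivity on $\pi_0$. We may then take $Z$ quasi-compact.

For $W$ affine and \'etale over $P$, let $\hat W$ be the spectrum of the $a$-adic completion of $\cO(W)$. Given an affine \'etale hypercover $W_\bullet$ of $P$ and a $P$-scheme $T$, set
\[
\tT=\hat W_\bullet\times_PT,\qquad Z(\tT)=\Tot Z(\tT_\bullet).
\]
By excellence and Popescu's theorem, $\hat W_i$ is a filtered limit of smooth affine $W_i$-schemes. It surjects onto $P$, being flat with image containing the closed fibre.

\begin{lemma}\label{local}
Every point of $\varprojlim Z(P/a^r)$ comes from $Z(\tilde P)$, for some $W_\bullet$.
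\end{lemma}
\begin{proof}
Consider the map of presheaves $Z(\hat W)\to\varprojlim Z(W/a^r)$, whose target is a sheaf. Locally, a section over $W/a$ lifts to a smooth affine chart of $Z$. By smoothness a formal section then lifts to all orders, so it extends to $\hat W$. The same applies to iterated path stacks over $\hat W$, so the map is a local equivalence. Now apply Verdier's hypercovering theorem \cite[Theorem 7.6]{DHI}.
\end{proof}

Fix such a hypercover.

\begin{lemma}\label{acyc}
Pullback identifies coherent sheaves on $P$ with cartesian coherent sheaves on $\tilde P$. For any affine $u\colon T\to P$:
\begin{enumerate}
\item $M\simeq\RG(\tT,M\otimes\cO)$ for all $\cO(T)$-modules $M$;
\item $\RG(T,F)\simeq\RG(\tT,F)$ for all torsion \'etale sheaves $F$ on $T$;
\item if $T$ is perfect of characteristic $p$, then so is each $\tT_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is Grothendieck's existence theorem. By the theorem on formal functions, $P$ and $\tilde P$ have the same coherent cohomology. Filtered colimits extend this to $u_*M$, giving (1). For (3), the Frobenius of $\cO(W_i)/p$ is finite, so commutes with completion. Thus $\hat W_i\to P$ is relatively perfect modulo $p$.

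For (2), we may assume that a prime $\ell$ kills $F$. Suppose that $\ell$ is nilpotent in $A$. We reduce to constructible $F$, and then by right resolutions to direct images of $\Z/\ell$ along finite maps. The claim then follows from (1) and the Artin--Schreier sequence.

Otherwise $\ell$ is invertible on $P[1/a]$. Let $W^h$ be the henselisation of $W=W_i$ along $a$. We claim that
\[
\RG(W^h\times_PT,F)\simeq\RG(\hat W\times_PT,F).
\]
Formal gluing \cite[Theorem 6.4]{BM} reduces this to the case where $a$ is invertible on $T$. By smooth base change, the two sides are then the cohomology of $\mathbf Ru_*F$ on $W^h[1/a]$ and on $\hat W[1/a]$. These agree by the Fujiwara--Gabber theorem \cite[Theorem 6.11]{BM}. Finally, the left side is $\RG(W/a,\mathbf Ru_*F)$ by \cite{Ga}. Its totalisation is $\RG(P/a,\mathbf Ru_*F)$, which is $\RG(T,F)$ by proper base change over the henselian pair $(A,a)$.
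\end{proof}

\begin{lemma}\label{fibres}
Let $T=\Spec k$ be a geometric point of $P$.
\begin{enumerate}
\item If $Z'$ is a pointed admissible $k$-stack, then every map $\tT\to\Omega Z'$ is constant.
\item Every $f\in Z(\tilde P)$ is constant on $\tT$.
\end{enumerate}
\end{lemma}
\begin{proof}
A commutative quasi-unipotent group is an iterated extension of groups $\bG_a$, $\Z/\ell$, $\alpha_p$ and $\mu_p$. By Lemma \ref{acyc}, these have no higher fppf cohomology on $\tT$; for $\mu_p$, note that $p$ acts invertibly on the \'etale sheaf $\bG_m$ of a perfect scheme. In (1), the map to the affine scheme $\pi_0\Omega Z'$ is constant since $\Gamma(\tT,\cO)=k$. After translation, the given map therefore lifts through the whole Whitehead tower.

For (2), let $F$ be a quasi-coherent sheaf on $Z_k$. Its direct image under the affine map $Z_k\to Z$ is a union of coherent sheaves. The pullback of that direct image to $\tilde P$ thus comes from $P$. By affine base change and Lemma \ref{acyc}(1), this gives
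\[
f_k^*F\cong\Gamma(\tT,f_k^*F)\otimes_k\cO .
\]
In particular, the preimage of a closed substack of $Z_k$ is empty or all of $\tT$. A minimal closed substack with non-empty preimage is reduced, so has a non-empty open substack which is a total gerbe over an affine scheme. By minimality $f_k$ factors through that open substack, and then through a single fibre $\cG$.

The canonical $\pi_1\cG$-torsor on $\cG$ is affine over $\cG$. By the displayed formula, its pullback to $\tT$ is $\Spec(V\otimes_k\cO)$ for a non-zero $k$-algebra $V$ of finite type, so has a section. Hence $f_k$ lifts to the universal cover of $\cG$, and we finish as in (1).
\end{proof}

\subsection{Descent}

Theorem \ref{gaga} follows from Lemmas \ref{local} and \ref{fibres}(2) by applying the next result to the affine opens of $P$. Its first assertion ensures that the local sections glue.

\begin{proposition}\label{descent}
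Let $T$ be a Noetherian affine $P$-scheme and $Z$ a quasi-compact admissible stack over $T$. Then $Z(T')\to Z(\tT')$ is a monomorphism for all affine $T'\to T$. Any $f\in Z(\tT)$ which is constant on geometric fibres comes from $Z(T)$.
\end{proposition}
\begin{proof}
We use induction on the truncation level $n\ge-2$ of $Z\to T$, the case $n=-2$ being trivial. For $T'$ of finite type, the first assertion follows by applying the inductive hypothesis and Lemma \ref{fibres}(1) to path stacks. Filtered colimits give it in general.

\emph{Step 1: formal properties.} Say that $f$ \emph{descends over $T'$} if it lies in the image of $Z(T')$. This property is fppf local. If it holds over a filtered limit, it holds at some stage. It extends along square-zero thickenings, since the obstruction theories on $T'$ and $\tT'$ agree by Lemma \ref{acyc}(1). It passes to the union of two closed subschemes, since $Z$ preserves fibre products of two surjections \cite[Proposition 5.3.7]{Lu}.

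It may therefore be checked after the ind-smooth cover $\tT'_0\to T'$. For $T'$ reduced and Noetherian of characteristic $p$, it may be checked on the perfection, which is a limit of reductions of finite flat covers.

\emph{Step 2: reductions.} By Noetherian induction, assume that $T$ is integral and that $f$ descends over all proper closed subschemes. It descends over the generic point, hence to some $h\in Z(U)$ with $U=T[1/t]$ non-empty. Since $\tT$ is flat over $T$, we may replace $Z$ with the schematic closure of $h$. After shrinking $U$, the map $h$ factors through an open total gerbe $\cG\subset Z_U$. The generic fibre of $\pi_0\cG$ is reduced with a dense rational point, so we may assume $\pi_0\cG=U$. Put $H_i=\pi_i(\cG,h)$.

If the function field has characteristic $0$, shrink $U$ to be a $\Q$-scheme. Otherwise replace $T$ with its perfection; we call this the perfect case. The function field is now perfect, so shrinking $U$ again gives the following.
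\begin{itemize}
\item Each $H_i$ is affine, and $H_1$ is closed in some $\mathrm{GL}_e$.
\item Each $H_i$ has a smooth closed subgroup $H_i'$ with $H_i/H_i'$ finite flat and radicial. In characteristic $0$ we have $H_i'=H_i$.
\item For $i\ge2$, $H'_i$ is an iterated extension of copies of $\bG_a$ and finite \'etale groups.
\end{itemize}

Finally replace $T$ with a strict localisation of $\tT_0$. Now $T$ is strictly henselian, $t$ is a non-zero-divisor, and there is a section $\sigma\colon T\to\tT_0$. Put $g=\sigma^*f$. As $f$ descends over $U$ and over each $T/t^N$, there is over each of these a unique path $f\simeq g$ restricting to the identity along $\sigma$. We must show that $f\simeq g$ on $\tT$.

\emph{Step 3: small points.} Work with \'etale sheaves on affine $T$-schemes $\Spec C$ on which $t$ is a non-zero-divisor, taking $C$ perfect in the perfect case. These include the $\tT_i$. Given a pointed affine $U$-scheme $S$ of finite presentation, choose coordinates vanishing at the base point, and set
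\[
S[N](C)=\{s\in S(C[1/t]):\text{ the coordinates of $s$ lie in }t^NC\}.
\]
Up to cofinality, this system of sheaves is functorial in $S$. Call a pointed map $S'\to S$ \emph{open} if the sheaf image of each $S'[N]$ contains some $S[M]$.

Smooth surjections are open. This is clear at stalks where $t$ is a unit. For the other stalks, \cite[Tag 07M7]{St} lets us assume that $S'\to S$ is \'etale with fibre $U$ over the base point. Near its base point, $S'$ is then given by equations $y=\phi(x,y)$ with $\phi(0,y)=0$, where $x$ denotes coordinates on $S$. If $x\in t^MC$ with $M\gg N$, Hensel's lemma gives a solution $y\in t^NC$. In the perfect case, finite universal homeomorphisms are also open, since a $p$-power of each coordinate on $S'$ is a function on $S$.

Let $Z_N(C)$ be the homotopy fibre of $Z(C)\to Z(C/t^N)$ over $g$. For $i\ge1$, let $\Gamma^i_N$ be the image of the sheaf $\pi_iZ_N$ in $C\mapsto H_i(C[1/t])$. We claim that for $M\gg N$:
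\begin{enumerate}
\item[(A)] $\pi_0Z_M\to\pi_0Z_N$ is trivial at stalks where $t$ is not a unit;
\item[(B)] $\pi_iZ_M\to\pi_iZ_N$ factors through $\Gamma^i_M$, and the systems $\{\Gamma^i_N\}$ and $\{H_i[N]\}$ are mutually cofinal.
\end{enumerate}

Present $Z$ by an affine Artin hypergroupoid $Z_\bullet$ \cite[Theorem 4.7]{P3}, and lift $g$ to a vertex. Let $S_i$ be the scheme of $i$-simplices with all faces at the base point. Let $R_i$ be the scheme of $(i+1)$-simplices with all faces except $\partial_0$ at the base point. For $C$ strictly henselian, the Kan complex $Z_\bullet(C)$ models $Z(C)$. Since the horn maps are smooth covers, $Z_\bullet(C)\to Z_\bullet(C/I)$ is a Kan fibration for every ideal $I$.

Taking $I$ square-zero shows that $S_i\to\Omega^iZ$ and $R_i\to S_i\times_{\Omega^iZ}T$ are smooth surjections. Taking $I=(t^N)$, and using coordinates defined over $T$, shows that elements of $\pi_iZ_N(C)$ are represented in $S_i[N](C)$, and that those coming from $R_i[N](C)$ are trivial.

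Now restrict these schemes to $U$. For $i\ge1$ the map $S_i\to\Omega^i\cG\to H_i$ is a smooth surjection, which gives the cofinality in (B). Let $S_i^0$ be its fibre over $1$. The identity component of $\Omega^i\cG$ maps to $BH_{i+1}$, giving an $H_{i+1}$-torsor $Q\to S_i^0$. The map $S_i\times_{\Omega^i\cG}U\to Q$ is a total gerbe. Thus $R_i\to S_i^0$ is the composite of the smooth surjection $R_i\to Q/H'_{i+1}$ with a finite flat radicial cover. It is therefore open, which completes (B).

For (A), use the same argument, taking for $S_0^0$ a principal open neighbourhood of the base section which maps into $\cG$. Its defining function can be chosen to be $1$ on the base section. It then contains $S_0[M](C)$ for $M\gg0$ whenever $t\in\m_C$.

\emph{Step 4: the Whitehead tower.} The paths over $T/t^N$ lift $f$ to compatible points $f_N\in Z_N(\tT)$, trivial along $\sigma$. By (A) and the path over $U$, each $f_N$ is locally trivial, so defines a $\Gamma^1_N$-torsor $\cE_N$ on $\tT$. The path over $U$ embeds these torsors as a decreasing sequence of subsheaves of $H_1(\cO[1/t])\subset\mathrm{GL}_e(\cO[1/t])$, each containing $1$ along $\sigma$.

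By quasi-compactness, there is a $c$ such that local sections of $\cE_M$ have entries in $t^{-c}\cO$ for all large $M$. Given $N'$, take $M$ with $\Gamma^1_M\subset1+t^{N'+c}\mathrm{Mat}_e(\cO)$. The local sections of $\cE_M$ then define a single global section of $\mathrm{Mat}_e(\cO[1/t]/t^{N'}\cO)$ on $\tT$. By Lemma \ref{acyc}(1), this is determined by its restriction along $\sigma$, so is $1$. For $N'\gg N$ we deduce that $\cE_M\subset\Gamma^1_N$, so $\cE_N$ is trivial. By (B), every $f_N$ thus lifts to the $1$-connected cover of $Z_N$.

For $i\ge2$, filter $\Gamma^i_N$ using the filtration of $H'_i$, which has the same points as $H_i$ on our rings. Since smooth surjections are open, each graded piece is pro-isomorphic either to $\{t^N\cO\}_N$ or to the extension by zero of a finite \'etale group on $U$. These have no higher cohomology on $\tT$, by Lemma \ref{acyc}. Hence
\[
H^i(\tT,\pi_iZ_M)\to H^i(\tT,\pi_iZ_N)
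\]
vanishes for $M\gg N$. So if every $f_N$ lifts to the $(i-1)$-connected cover of $Z_N$, then every $f_N$ lifts to the $i$-connected cover. As $Z_N$ is $n$-truncated, $f_N$ is trivial, and $f\simeq g$.
\end{proof}

\section{Derived moduli of $\pi$-finite stacks}\label{fin}

\subsection{Finite covers}

\begin{definition}
A morphism $X\to S$ of Artin stacks is \emph{proper} if it is strongly quasi-compact, of finite type on $\pi^0$, and it and all its iterated diagonals are universally closed. It is \emph{$\pi$-finite} if moreover, for each geometric point $s\colon\Spec k\to S$, the space $X_s(k)$ has finitely many components and finite homotopy groups.
\end{definition}

These classes are closed under composition, base change and passage to diagonals. Hence any morphism between $\pi$-finite $S$-stacks is $\pi$-finite. A $\pi$-finite morphism of algebraic spaces is finite. If $X$ is $\pi$-finite over an algebraically closed field, its points are closed, so $X_\red$ is a disjoint union of total gerbes.

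For $1$-stacks, the following is close to \cite[Theorems 7.1 and 7.2]{Ry}.

\begin{lemma}\label{cover}
Let $X\to S$ be $\pi$-finite, with $S$ affine and $\pi^0X$ finitely presented. Nisnevich locally on $S$, there is a syntomic surjection $V\to X$ from a finite $S$-scheme. Any syntomic morphism from an affine scheme to $X$ lifts along any square-zero extension of $X$.
\end{lemma}
\begin{proof}
Take $s\in S$ and $x\in X_s$. Choose a smooth affine chart $W\to X$ and a closed point $w\in W_s$ above $x$. Let $V$ be the derived zero locus of functions giving a system of parameters for $W_s$ at $w$. As $(X_{\bar s})_\red$ is a union of total gerbes, $(W_{\bar s})_\red$ is smooth, and the geometric fibre of $W\to X$ at $x$ is flat over it. Our functions therefore form a regular sequence on that fibre above $w$. So near $w$, the scheme $V$ is syntomic over $X$ and quasi-finite over $S$.

After Nisnevich base change, such a neighbourhood of $w$ can be taken finite over $S$. Take the disjoint union over $x$. The complement of its image in $X$ has closed image in $S$, missing $s$, and we remove that. The last statement holds because $\Ext^2_V(\bL_{V/X},I)=0$ for $I$ connective.
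\end{proof}

\begin{lemma}\label{degree}
Flat $\pi$-finite surjections of finite presentation have a locally constant degree in $\Q_{>0}$, equal to the rank for morphisms of schemes. It is compatible with base change, additive for disjoint unions, and multiplicative for composites of maps of constant degree.
\end{lemma}
\begin{proof}
For $Z$ underived and $\pi$-finite over an algebraically closed field, set
\[
|Z|=\sum_z\lambda_z\prod_{i\ge1}(\operatorname{ord}\pi_i(Z,z))^{(-1)^i},
\]
where $\lambda_z$ is the generic length of a smooth chart at $z$. If $Z$ has one point and $Z'\to Z$ is flat and $\pi$-finite with fibre $F$, then $|Z'|=|F||Z|$. Indeed, multiplicativity of lengths under flat maps lets us replace first $Z$ and then $Z'$ by their reductions. For gerbes the formula is the long exact sequence of homotopy groups.

Define the degree by applying $|\cdot|$ to geometric fibres. Only local constancy remains. For a relative $n$-stack $X\to S$, choose $V\to X$ locally as in Lemma \ref{cover}. This is a relative $(n-1)$-stack, so by induction we may split $X$ into pieces on which it has constant degree. On each piece, $\deg(X/S)=\deg(V/S)/\deg(V/X)$.
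\end{proof}

\begin{corollary}\label{hyper}
Let $X\to S$ be as in Lemma \ref{cover}.
\begin{enumerate}
\item Up to any given level, $X$ has locally on $S$ a semi-simplicial hypercover by finite $S$-schemes whose matching maps are syntomic covers of constant degree.
\item If $S$ is Noetherian, then coherent sheaves on $\pi^0X$ have coherent higher direct images.
\item If $\pi^0X\to\pi^0S$ is a filtered limit of base changes of a finitely presented morphism of underived stacks with affine target, then it is $\pi$-finite at some stage.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma \ref{cover} to successive matching objects, and make the degree constant by repeating open and closed pieces. Then (2) follows by flat descent. For (3), descend a cover $V\to X$. A stack with a flat finitely presented cover by a finite scheme $V$ is $\pi$-finite once $V\times_XV$ is so, and we conclude by induction on the level of the stack.
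\end{proof}

\subsection{Moduli}

Let $\Fin^{n,d}_Y\subset\St^{n,d}_Y$ consist of the stacks which are $\pi$-finite over the base. We omit $Y$ when it is $\Spec R$. In this subsection $R$ is as in Theorem \ref{crit} and $Y$ is afp.

\begin{proposition}\label{finrep}
$\Fin^{n,d}_Y$ is an lafp Artin stack.
\end{proposition}
\begin{proof}
Conditions (a)--(c) follow from Proposition \ref{st} and Corollary \ref{hyper}. For (d), put $A_r=A/\m^r$ and $X_r=X\otimes A_r$. Let $\mathcal F_n(A)$ be the $\infty$-category of $\pi$-finite afp $n$-stacks of Tor-amplitude $\le d$ over $A$.

We first claim that $Z(X)\simeq\varprojlim Z(X_r)$ for $X\in\mathcal F_n(A)$ and any Artin stack $Z$. If $X$ is a finite scheme, then $\cO(X)=\varprojlim\cO(X_r)$, and the argument of Lemma \ref{local} gives an equivalence of sheaves on the finite \'etale site of $A$. The general case follows by induction on $n$, using the \v Cech nerve of a cover from Lemma \ref{cover}.

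It remains to show that $\mathcal F_n(A)\to\varprojlim\mathcal F_n(A_r)$ is essentially surjective. For $n=0$ this follows from the same statement for perfect complexes. Given $(X_r)$ with $n>0$, Lemma \ref{cover} provides compatible finite syntomic covers $V_r\to X_r$. By induction their \v Cech nerves come from a simplicial object $G_\bullet$ of $\mathcal F_{n-1}(A)$. Its face maps are flat along the closed fibre, to which all points specialise, so they are flat. Fibre products along them thus stay in $\mathcal F_{n-1}(A)$, and $G_\bullet$ is a groupoid because it is so formally. Its fppf quotient lies in $\mathcal F_n(A)$ and induces $(X_r)$.
\end{proof}

For $X\in\Fin^{n,d}(S)$, with $S$ an underived affine scheme of finite type, and $Z$ afp over $S$, write $\Map_S(X,Z)$ for the underived mapping stack. It is an Artin stack, being a fibre of $\pi^0\Fin^{n,d}_Z\to\pi^0\Fin^{n,d}_S$.

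\begin{lemma}\label{mapfin}
$\Map_S(X,Z)$ is strongly quasi-compact. It is admissible (resp.\ strongly admissible) if $Z$ is so.
\end{lemma}
\begin{proof}
By Corollary \ref{hyper}(1) and truncatedness, it is locally a finite limit of stacks $\Map_S(V,Z)$ with $V$ finite. The assertions can be checked after surjective base change of finite type. Over an algebraically closed field $k$, the scheme $V$ is obtained from finitely many points by finitely many square-zero extensions by modules $k[j]$. By spreading out and Noetherian induction, we may assume that $V$ has such a description over $S$.

Then $\Map_S(V,Z)$ is obtained from a power of $\pi^0Z$ by successive pullbacks of zero sections of linear stacks $C\mapsto\Map(\bL_{Z/S}\otimes C,C[j+1])$. Locally, these linear stacks are finite limits of stacks $K(\bG_a,i)$, so are strongly quasi-compact and strongly admissible.
\end{proof}

\begin{proposition}\label{finadm}
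If $Y$ is admissible, then so is $\Fin^{n,d}_Y$.
\end{proposition}
\begin{proof}
By Lemma \ref{mapfin} we may omit $Y$. Stacks of equivalences between $\pi$-finite stacks are finite limits of mapping stacks, so are strongly quasi-compact and strongly admissible. It only remains to show that $\pi_0\Aut(X)$ is affine, for $X\in\Fin^{n,d}(k)$ with $k$ algebraically closed.

Choose $x\colon F\to X$, where $F$ has one copy of $\Spec k$ for each point of $X$. Consider the finite chain
\[
F=\tau_{\le0}X_\red\leftarrow\dots\leftarrow\tau_{\le n}X_\red=X_\red\subset X^{(1)}\subset\dots\subset X^{(s)}=X .
\]
On the left is the fppf Postnikov tower. On the right are the infinitesimal neighbourhoods of $X_\red$ in $\pi^0X$, followed by the Postnikov truncations of $\cO_X$. For each term $X'$, let $G(X')$ be its group stack of automorphisms under $F$. This is strongly of finite type by Lemma \ref{mapfin}. As $X_\red$ is the schematic image of $x$, the chain is functorial for these automorphisms over all discrete $k$-algebras. Each $G(X')$ thus maps to its predecessor; write $K$ for the fibre.

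At the $i$th gerbe step, $K$ maps to the product of the automorphism groups of the finite group schemes $\pi_i(X,x)$, which is affine. For $i=1$ the fibre is trivial. For $i\ge2$, the $k$-points of its $\pi_0$ form the relative cohomology group $H^i(\tau_{<i}X_\red,F;\pi_i)$. This has finite exponent, and an algebraic group whose $k$-points have finite exponent is affine.

At a square-zero step, with ideal $M[j]$ for $M$ coherent, $K$ maps to the affine group of units of the finite-dimensional algebra $\operatorname{End}(M)$. The fibre is the stack of derivations into $M[j]$, whose $\pi_0$ is a vector group.

Hence each $\pi_0K$ is affine, and so is $\pi_0G(X)$. Its image in $\pi_0\Aut(X)$ has finite index on $k$-points, because $\pi_0X(k)$ is finite.
\end{proof}

\section{Derived moduli of polarised stacks}\label{pol}

\begin{definition}
A \emph{polarised stack} over $A$ is an afp Artin stack $X$ over $A$ with a line bundle $L$, such that some positive power of $L|_{X_\red}$ is $q^*\cO(1)$ for a $\pi$-finite morphism $q\colon X_\red\to\bP^N_{\pi_0A}$. Let $\Pol^{n,d}_Y\subset\St^{n,d}_{Y\times B\bG_m}$ consist of the polarised stacks.
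\end{definition}

The morphism $q$ is not part of the data. Equivalently, $X$ is proper with finite homotopy groups, and sections of a power of $L$ on $X_\red$ define a morphism with finite fibres. For algebraic spaces this says that $X$ is proper and $L$ is ample.

\subsection{Lifting the polarisation}

In positive characteristic, $H^1(X,L^b)$ can be non-zero for all $b$, so sections need not deform. We get round this with norms, as in the classical construction of quotients by finite flat groupoids.

\begin{proposition}\label{lift}
Let $A$ be a discrete complete local Noetherian ring with residue field $k$, and take $(X_r,L_r)\in\varprojlim\Pol^{n,d}(A/\m^r)$. Then there are compatible $\pi$-finite morphisms $q_r\colon X_r\to\bP^N_{A/\m^r}$ and compatible isomorphisms $q_r^*\cO(1)\simeq L_r^b$, for some $N$ and $b>0$.
\end{proposition}
\begin{proof}
Put $X_0=(X_1)_\red$. Replacing $L$ by a power, choose sections $s_0,\dots,s_N$ of $L$ defining a $\pi$-finite $q\colon X_0\to P=\bP^N_k$. For $U$ \'etale over $P$, the stack $X_0\times_PU$ extends uniquely to an \'etale $X_r$-stack $X_{r,U}$. Define sheaves of complexes on $P$ by
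\[
\cK_b(U)=\varprojlim_r\RG(X_{r,U},L^b).
\]
Their cohomology sheaves $\cH^j_b$ vanish for $j<-d$. We will only use those with $j\le0$.

For $U$ small and affine, take a hypercover $V_\bullet$ of $X_{0,U}$ up to level $d+2$ as in Corollary \ref{hyper}(1). Lift it to all $X_{r,U}$ by Lemma \ref{cover}, and put
\[
B^i=\bigoplus_{b\ge0}B^i_b,\qquad B_b^i=\varprojlim_r\Gamma(V_{r,i},L^b).
\]
Each $B^i_b$ is $d$-truncated and almost perfect over a completed polynomial $A$-algebra, and $B^\bullet_b$ computes $H^j\cK_b(U)$ for $j\le0$. The face maps are finite locally free, as are the maps $V_{i+1}\to V_i\times_{V_{i-1}}V_i$ given by pairs of faces. Both kinds are composites of pullbacks of matching maps. Their ranks, $c_i$ for $V_{i+1}\to V_i$ and $c'_i$ for pairs, are therefore constant and independent of the faces chosen.

\emph{Step 1: powers of sections lift locally.} Lift one of our sections $s$ to $x\in\pi_0B^0$, and let $y$ be the norm of $\partial_0^*x$ along $\partial_1$. Pull $x$ back to $V_2$ by the last vertex, and take its norm along $\partial_2$. Factorising $\partial_2$ through the two pairs of faces containing it shows that this norm equals both $\partial_0^*y^{c_1'}$ and $\partial_1^*y^{c_1'}$. Thus $y^{c_1'}\in H^0(\pi_0B^\bullet)$ lifts $s^{c_0c_1'}$.

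Similarly, if $z\in\pi_jB^i$ is a cocycle with $0<i\le d+1$, then taking the trace of $\delta z=0$ along the last face gives
\[
c_iz=\pm c_i'\,\delta(\operatorname{Tr}z).
\]
So $c_i$ kills $H^i(\pi_jB^\bullet)$. The obstruction to lifting from $\Tot\tau_{<j}B^\bullet$ to $\Tot\tau_{\le j}B^\bullet$ is a derivation with values in $H^{j+1}(\pi_jB^\bullet)$, so it vanishes on $c_{j+1}$-th powers. After $d$ such steps, a power of $s$ lifts to $\bigoplus_bH^0\cK_b(U)$.

Compose $q$ with a coordinatewise power map of $P$, and replace $L$ by the same power. Direct image along a finite map is exact, so we may now assume that the $s_i$ themselves lift \'etale locally on $P$.

\emph{Step 2: coherence.} Take $U$ small and lying over a standard affine chart. Let $D$ be the $\m$-adically complete \'etale lift of $\cO(U)$ over the completed coordinate ring of that chart. The local lifts of the $s_i$ trivialise $L$ and give $\pi$-finite maps $X_{r,U}\to\Spec D/\m^r$. The $B^i_b$ are then almost perfect $D$-modules, compatibly with \'etale base change in $U$. So for $j\le0$, the sheaf $\cH^j_b|_U$ is coherent on $\operatorname{Spf}D$.

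Let $\mathcal A=\cH^0_0$ and $J=\ker(\mathcal A\to q_*\cO_{X_0})$. Then $\mathcal A/J$ is a coherent $\cO_P$-subalgebra of $q_*\cO_{X_0}$. The map $\mathcal A(U)\to\pi_0B^0_0$ is finite with nilpotent kernel, and sends $J$ into the radical of $\m$. Hence $J^c\subset\m\mathcal A\subset J$ for some $c$.

\emph{Step 3: global lifting.} Let $\cH_b$ denote either $J\cH^0_b$ or one of the $\cH^j_b$ with $-d\le j\le0$. For $u<c$, the sheaf
\[
J^u\operatorname{gr}_\m\cH_b/J^{u+1}\operatorname{gr}_\m\cH_b
\]
is a coherent module over $\cO_P\otimes_k\operatorname{gr}_\m A$. It is the twist by $\cO(b)$ of the corresponding sheaf for $b=0$, since two local lifts of a generator $s_i$ differ by a unit in $1+J$. By Serre vanishing over $\operatorname{gr}_\m A$, these finitely many sheaves have no higher cohomology for $b\gg0$. Passing to the $\m$-adic limit gives $H^{>0}(P,\cH_b)=0$. Therefore the maps
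\[
H^0(P,\cK_b)\to H^0(P,\cH^0_b)\to H^0(P,(\mathcal A/J)(b))
\]
are surjective. Lifts of the $s_i^b$ define the morphisms $q_r$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $R$ be a simplicial ring and $Y$ an admissible Artin $m$-stack over $R$. Then $\Pol^{n,d}_Y$ is an Artin $(d+\max(n+1,m))$-stack, lafp over $R$.
\end{theorem}
\begin{proof}
By properness, the quasi-compact open substacks of $Y$ give an open cover of $\Pol^{n,d}_Y$. We may thus assume that $Y$ is afp. Put $Y'=Y\times B\bG_m$. In Steps 1--3 we also assume that $R$ is afp over $\Z$, and verify Theorem \ref{crit}.

\emph{Step 1: conditions (a)--(c).} Being polarised depends only on $X_\red$, so is insensitive to nilpotent extensions. It is \'etale local on the base, by flat base change for $\Gamma(X_\red,L^b)$. For filtered colimits, note that $q$ extends to a finitely presented closed substack of $\pi^0X$ with the same points. This descends to a finite stage, where it is eventually surjective onto $X$, and $\pi$-finite over $\bP^N$ by Corollary \ref{hyper}(3).

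Over a Noetherian base, coherent sheaves on $\pi^0X$ have finite cohomology, by d\'evissage to $X_\red$ and Corollary \ref{hyper}(2). The complex $\mathbf R\mathcal{H}om(\bL_{X/Y'_A},\cO_X)$ has coherent cohomology sheaves, vanishing in sufficiently negative degrees. So Proposition \ref{st} gives (a)--(c).

By Lemma \ref{resfield}, in (d) we may take $A$ with finitely generated residue field.

\emph{Step 2: existence of algebraisations.} Given a formal family $(X_r\to Y')$, choose $q_r$ as in Proposition \ref{lift}, and put $P=\bP^N_A$. The graph of $q_r$ is a pullback of the diagonal of $\bP^N$, so $q_r$ has Tor-amplitude $\le d+N$. The family is therefore a point of
\[
\varprojlim_r\Fin^{n,d+N}_{Y'}(P/\m^r).
\]
By Propositions \ref{finrep} and \ref{finadm} and Theorem \ref{gaga}, it comes from a $\pi$-finite afp $n$-stack $q\colon X\to P$ with a morphism $X\to Y'$.

Since $\cO_{X_1}$ is $d$-truncated, $X$ has Tor-amplitude $\le d$ over $A$ along the closed fibre, and hence everywhere by properness. The line bundles $L^b$ and $q^*\cO(1)$ are formally isomorphic sections of $\Map_P(X,B\bG_m)$. By Lemma \ref{mapfin} and Theorem \ref{gaga} they are isomorphic, so $X$ is polarised. Here and below, Lemma \ref{mapfin} applies because the data descend to a finitely generated subring.

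\emph{Step 3: uniqueness.} Let $(X,L)\in\Pol^{n,d}(A)$. The complex $\RG(X,L^b)$ has finite cohomology modules, so is derived complete. The system $\{A/\m^r\}$ is pro-equivalent to a system of Koszul complexes, so
\[
\RG(X,L^b)\simeq\varprojlim\RG(X_r,L^b).
\]
The sections from Proposition \ref{lift} thus extend to $X$, and by properness they define a morphism $q\colon X\to P$. Its fibres are finite, since a polarised stack over a field with torsion polarisation has finitely many points. So $q$ is $\pi$-finite, of Tor-amplitude $\le d+N$.

For any admissible afp $A$-stack $Z$ defined over a finitely generated subring, morphisms $X\to Z$ are sections of $\Map_P(X,Z_P)$. Lemma \ref{mapfin} and Theorem \ref{gaga} give $Z(X)\simeq\varprojlim Z(X_r)$. Taking $Z$ to be $Y'_A$, or a second polarised stack, completes the proof of (d).

\emph{Step 4: general $R$.} Fix $j$. On $j$-truncated rings, $\Pol^{n,d}_Y$ depends only on the $(j+d)$-truncation of $\cO_Y$. Write $R$ as a filtered colimit of rings $R_\lambda$ afp over $\Z$. The groupoid induction of Proposition \ref{st}, with truncated tensor products, descends this truncation of $Y$ to an afp $m$-stack $Y_\lambda$ over some $R_\lambda$.

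If the conditions on homotopy groups hold at a point of $Y_\lambda$, then they hold on a dense open subset of its closure. Indeed, we may pass to a total gerbe, and both affineness and quasi-unipotence spread out from a geometric generic fibre. These conditions thus define an ind-constructible set containing the image of $Y$. By \cite[IV, 8.3.4]{EGA}, applied to an atlas, $Y_\lambda$ is admissible for large $\lambda$.

Hence for each $j$, the functor $\Pol^{n,d}_Y$ agrees on $j$-truncated rings with an lafp Artin stack of the stated level. It is nilcomplete by Proposition \ref{st}. An affine chart of its underived part lifts successively through all these truncations, and the limit is a smooth affine chart. Induction on geometricity, applied to fibre products of charts, now shows that it is an lafp Artin stack; compare \cite[Chapter 2, \S4.4]{GR}.
\end{proof}

\begin{corollary}
Over any discrete complete local Noetherian ring, a formal polarised $n$-stack of bounded Tor-amplitude has an algebraisation, unique up to contractible choice.
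\end{corollary}
\begin{proof}
This is condition (d) for $\Pol^{n,d}$ over $\Z$.
\end{proof}

There is a corresponding form of the augmented theorem \cite[Theorem 3.35]{P1}.

\begin{corollary}
Let $Y$ be admissible and $W\to Y$ a morphism from a polarised $R$-stack of finite Tor-amplitude. Then factorisations $W_A\to X\to Y_A$ with $X\in\Pol^{n,d}_Y(A)$ form an lafp Artin stack.
\end{corollary}
\begin{proof}
For $Z$ admissible and $n',d'$ large, the derived stack of morphisms $W\to Z$ is a fibre of $\Pol^{n',d'}_Z\to\Pol^{n',d'}$, so is an lafp Artin stack. Taking $Z=X$ and $Z=Y_A$ shows that our functor is relatively Artin and lafp over $\Pol^{n,d}_Y$.
\end{proof}

\subsection{Examples}

The following known phenomena show that the hypotheses of Theorem \ref{main} cannot be omitted.

\begin{example}[Conditions on the source]\label{ex1}
Non-algebraisable formal K3 surfaces show that a polarisation is needed.

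Nor can finite homotopy groups be weakened to proper ones. Take a non-algebraisable formal abelian surface $(E_r)$ over $\mathbb C[[t]]$. The stacks $BE_r$ are smooth and proper, with a single point. A proper algebraisation would be smooth, so would have a section, whose automorphism group would algebraise $(E_r)$.
\end{example}

\begin{example}[Conditions on the target]\label{ex2}
If $\Pol^{0,0}_Y$ is an Artin stack, then so is the stack of morphisms $X\to Y$ for each flat projective family $X$. This fails for $Y=BE$ with $E$ an elliptic curve, taking for $X$ a regular degeneration to a nodal cubic \cite{Bh,HR}.

It also fails for $Y=K(\bG_m,2)$. Take a constant family $X$ of projective K3 surfaces over $\mathbb C[[t]]$. Then $H^2(X,\bG_m)$ is torsion since $X$ is regular, while for $0\ne\alpha\in H^2(X,\cO)$ the formal class $\exp(t\alpha)$ has infinite order. In particular, some restriction on the target is also needed in \cite[Example 3.37]{P1}.
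\end{example}

\end{document}
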